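# All eigenfunctions of the cubic Poincaré–Steklov equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogatyrev represented the antisymmetric eigenfunctions of the Poincaré–Steklov equation PS-3 by explicitly glued pairs of pants. We do the same for the remaining, symmetric, eigenfunctions, and show that they occur in exactly one of the five components of the space of equations. In that component we prove that the spectrum is simple, and we read the number of an eigenvalue off its picture. We also show that almost every equation in that component has only finitely many antisymmetric eigenfunctions, so the new pictures describe all but finitely many eigenfunctions.

## 1. Introduction and results

### 1.1. What was known

We study the equation

$$\lambda\ \mathrm{p.v.}\!\int_{-1}^1\frac{u(t)\,dt}{t-x}-\mathrm{p.v.}\!\int_{-1}^1\frac{u(t)\,dR(t)}{R(t)-R(x)}=\mathrm{const},\qquad -1<x<1.\tag{1}$$

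Here $R$ is a real rational function of degree three that maps $[-1,1]$ onto itself with $R'\ne0$. We may assume $R'>0$. As in [B06, B10], $R$ has four distinct real critical values, different from $\pm1$. Eigenfunctions are taken real. We write $\mathbb H,\mathbb D,\mathbb T$ for the upper half-plane, the unit disc and the unit circle.

The set $R^{-1}(\hat{\mathbb R})$ consists of $\hat{\mathbb R}$ and two ovals, which $R$ maps onto disjoint segments $E_1,E_2$. Put $E_0=[-1,1]$. In *case A* the interval of integration lies between the ovals. In *case B* it lies inside the oval over $E_1$. Case A is one component of the space of equations, and case B consists of four.

We use the following reduction ([B00, B01]; see [B06, Theorem 2] and [B10, Theorem 1]). Let $\lambda\neq1,3$ and $\delta=2/(\lambda-1)$. Let $\Phi$ be the Cauchy integral of $u$ plus a suitable real constant. Let $x_1,x_2,x_3$ be the branches of $R^{-1}$ off $E_1\cup E_2$, with $x_1(E_0)=[-1,1]$. Then $u\mapsto W=(\Phi\circ x_k)_{k=1}^3$ identifies the complexified eigenspace with the space of bounded holomorphic solutions of

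$$W(y+i0)=S_jW(y-i0),\qquad y\in E_j.\tag{2}$$

Here $S_0W=(-W_1+\delta W_2+\delta W_3,W_2,W_3)$, and $S_1$ exchanges $W_1,W_3$. The matrix $S_2$ exchanges $W_1,W_2$ in case A and $W_2,W_3$ in case B. The slots are disjoint, except that in case B the slot $E_0$ may overlap $E_2$; the jump there is $S_0S_2$. We have $W(\bar y)=\overline{W(y)}$ and $\pi u(x)=\operatorname{Im}W_1(R(x)+i0)$.

The $S_j$ preserve the form $J(W)=\sum W_k^2-\delta\sum_{k<l}W_kW_l$, so $J(W(y))$ is a real constant $J$. The eigenfunction is *symmetric* if $J>0$ and *antisymmetric* if $J\le0$.

The main theorem of [B06] concerns case A. It matches the antisymmetric eigenfunctions with explicit pants, glued from annuli, that are conformally equivalent to

$$P=\hat{\mathbb C}\ \text{ slit along }E_0,E_1,E_2 .$$

The strongest result I know of is [B10], which extends this to the antisymmetric eigenfunctions of all five components. Neither list covers symmetric eigenfunctions. To my knowledge it was also unknown which part of the spectrum of a given equation the lists describe.

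### 1.2. The new pictures

When the slots are disjoint, let $\gamma_0\subset\hat{\mathbb R}$ be the gap between $E_1$ and $E_2$. For $j=1,2$ let $\gamma_j$ be the gap between $E_0$ and $E_j$. We replace $P$ by the *dual pants*

$$\Sigma=\hat{\mathbb C}\ \text{ slit along }\gamma_0,\gamma_1,\gamma_2 .$$

Every conformal class of labelled pants arises from some $R$ of case A. This $R$ is unique up to Möbius changes of variable and depends continuously on the three moduli [B10, §2.5].

Fix $\lambda\in(1,2)$ and put

$$\varepsilon=e^{2\pi i/3},\qquad\mu=\sqrt{\frac{3-\lambda}{2\lambda}}\in(\tfrac12,1),\qquad\beta=\arccos\frac1{2\mu}\in(0,\tfrac\pi3),$$

$$r_0(z)=\frac{\mu-\bar z}{1-\mu\bar z},\qquad r_1(z)=\bar\varepsilon\bar z,\qquad r_2(z)=\varepsilon\bar z.$$

These are the reflections in the circle $C_0=\{|z-\mu^{-1}|^2=\mu^{-2}-1\}$ and in the lines $C_1=e^{-i\pi/3}\hat{\mathbb R}$, $C_2=e^{i\pi/3}\hat{\mathbb R}$. The circle $C_0$ lies in the sector $|\arg z|<\pi/3$.

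For $j=1,2$, the map $g_j=r_0r_j$ is a hyperbolic automorphism of $\mathbb D$. Its fixed points are the ends of the arc $I_j$, where

$$I_1=\{e^{i\varphi}:|\varphi+\pi/3|<\beta\},\qquad I_2=\{e^{i\varphi}:|\varphi-\pi/3|<\beta\}.$$

Let $I_j'$ be the complementary open arc. The map $g_1$ moves $I_1$ counterclockwise and $I_1'$ clockwise. The map $g_2$ moves $I_2$ clockwise and $I_2'$ counterclockwise.

Let $d_0$ be the hyperbolic distance from $0$ in $\mathbb D$. Let $d_j$ be the signed distance from the axis of $g_j$, positive towards $I_j$:

$$\sinh d_{1,2}(z)=\frac{2|z|\cos(\arg z\pm\pi/3)-(1+|z|^2)\cos\beta}{(1-|z|^2)\sin\beta}.\tag{3}$$

**Annuli.** Let $T$ be a Möbius map sending $(0,\infty)$ onto $I_j$ or $I_j'$, and let $\ell$ be the translation length of $g_j$. For an integer $m\ge0$ let

$$Z_j(m)=\{0\le\operatorname{Im}t\le\pi m\}/\ell\mathbb Z,$$

with the multivalued coordinate $z=T(e^t)$. We say that $Z_j(m)$ is *based* on the arc $T(0,\infty)$. Depending on $T$, it starts inside or outside $\mathbb D$.

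**Picture $X(\lambda,h\,|\,m_1,m_2)$.** Let $m_1,m_2\ge0$, and let $h$ lie in the sector

$$\mathcal S=\{0<|h|<1,\ |\arg h|\le\pi/3\}.$$

Let $\rho_k$ be the geodesic ray from $h$ along the gradient of $d_k$. These rays divide $\mathbb D$ into three closed wedges. Counterclockwise, $Q_1$ runs from $\rho_1$ to $\rho_0$, $Q_2$ from $\rho_0$ to $\rho_2$, and $Q_0$ from $\rho_2$ to $\rho_1$. One of $Q_1,Q_2$ is a slit when $|\arg h|=\pi/3$.

Cut the reflected wedges $r_jQ_j$ out of $\overline{\mathbb D}$; they are disjoint by Lemma 5. Whenever $z$ lies on the ray separating $Q_i$ from $Q_l$, glue $r_iz$ to $r_lz$. This gives a pair of pants, two of whose boundary curves are $I_j/\langle g_j\rangle$. Attach to them the annuli $Z_j(m_j)$, based on $I_j$ and starting outside $\mathbb D$. The *index* of this picture is $m_1+m_2+1$.

**Pictures $Y_j(\lambda,\sigma\,|\,m_1,m_2)$.** Let $m_1,m_2\ge1$ and $\{j,k\}=\{1,2\}$. Let $\sigma=[h,h']\subset I_j$ be an arc with $h'\in(h,g_jh]$. Take $Z_j(m_j)$ based on $I_j$ and starting outside $\mathbb D$. Take $Z_k(m_k)$ based on $I_k'\supset I_j$ and starting inside $\mathbb D$. Glue the two along $\sigma$. The *index* is $m_1+m_2$.

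In each picture, the free boundary curve of $Z_j(m_j)$ is labelled $\gamma_j$ and the third curve is labelled $\gamma_0$. Each picture has three real parameters, one of which is $\lambda$.

Let $c_j$ be the loop in $\Sigma$ that leaves $\mathbb H$ through $E_0$ and returns through $E_j$. A conformal equivalence of $\Sigma$ with a picture, always assumed to respect labels, turns $z$ into a multivalued function on $\Sigma$. There is a unique Möbius transform $p$ of this function whose branch on $\mathbb H$ continues along $c_j$ to $g_j\circ p$ (see §2.3). We call $p$ *normalised*.

### 1.3. Results

**Theorem 1.** *Let $R$ belong to case A.*

*(a) All eigenvalues are simple: $2>\lambda_1>\lambda_2>\dots\to1$. Denote the eigenfunctions by $u_n$.*

*(b) If $u_n$ is symmetric, then $\Sigma$ is conformally equivalent to a picture $X$, $Y_1$ or $Y_2$ with parameter $\lambda_n$ and index $n$. Up to a constant factor,*

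$$u_n(x)=\frac{1-|p|^2}{\mu(1+|p|^2)-2\operatorname{Re}p},\qquad p=p(R(x)+i0).\tag{4}$$

*Conversely, if $\Sigma$ is conformally equivalent to a picture with parameter $\lambda$ and index $n$, then $\lambda=\lambda_n$, and $u_n$ has $J\ge0$.*

*(c) If $u_n$ is antisymmetric, then it has exactly $n+1$ zeros on $[-1,1]$. In Bogatyrev's picture of $u_n$, the boundary curve over $E_0$ winds exactly $n$ times around $C_0$.*

Thus for every $R$ of case A and every $n\geq1$, exactly one eigenfunction has a picture with index or winding number $n$, namely the $n$-th.

Let $G$ be harmonic in $P$, equal to $0$ on $E_0$ and to a constant $L>0$ on $E_1\cup E_2$, with total flux $2\pi$. Let $2\pi\theta$ be its flux through $E_1$, so that $0<\theta<1$.

**Theorem 2.** *In case A there are constants $C,c>0$, depending on $R$, such that*

$$u_n\text{ antisymmetric}\ \Longrightarrow\ \operatorname{dist}(n\theta,\mathbb Z)\le Ce^{-cn}.$$

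*Hence there are always infinitely many symmetric eigenfunctions. If $\theta$ is irrational and not a Liouville number, only finitely many eigenfunctions are antisymmetric. This holds for almost every $R$ of case A.*

**Theorem 3.** *In case B there are no symmetric eigenfunctions.*

Together with [B06, B10], Theorems 1 and 3 give a picture for every eigenfunction in all five components.

The coordinates and the quadratic differential in §2.2 are Bogatyrev's. The bounds of Lemma 1 overlap with his localisation of the spectrum [B01, B06] and are proved for completeness. The method of §3, cutting along the real locus and using an index formula, comes from Goldman [G] and Calsamiglia–Deroin–Francaviglia [CDF].

## 2. Preliminaries

### 2.1. The spectrum

**Lemma 1.** *The eigenvalues form an infinite sequence $\lambda_1\ge\lambda_2\ge\dots\to1$, with $1<\lambda_n<3$. In case A, $\lambda_1<2$.*

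*Proof.* Extend $u$ and $u\circ R^{-1}$ by zero to $\mathbb R$, and let $U,\tilde U$ be their harmonic extensions to $\mathbb H$. Let $\|\cdot\|$ be the Dirichlet norm on $\mathbb H$. The eigenvalues are the critical values of $\|\tilde U\|^2/\|U\|^2$ on $H^{1/2}_{00}(-1,1)$ [B06, §1.1]. Moreover

$$\|\tilde U\|^2-\|U\|^2=-\frac1\pi\iint u(t)u(x)\,\partial_t\partial_x\log\frac{R(t)-R(x)}{t-x}\,dt\,dx .\tag{5}$$

The kernel is analytic, so the numbers $\lambda-1$ are the eigenvalues of a compact self-adjoint operator.

Take $\tilde U\circ R$ on $x_1(\mathbb H)\subset\mathbb H$ and extend it by zero. It has the same boundary values as $U$ and is not harmonic when $u\neq0$. By Dirichlet's principle the operator is positive definite.

Extend $U$ by $U(\bar x)=-U(x)$. Comparing boundary values gives $\tilde U=\sum_k U\circ x_k$, and conformal invariance gives $\sum_k\|U\circ x_k\|^2=\|U\|^2$. Hence $\|\tilde U\|^2\le3\|U\|^2$. Equality would force the three summands to differ by constants. On $E_0$ the last two sum to zero, so this would give $u=0$.

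In case A the branches $x_2,x_3$ map $\mathbb H$ into the lower half-plane and decrease on $E_0$. The kernel in (5), including the minus sign, is therefore

$$\frac1\pi\sum_{k=2,3}\frac{|(x_k\circ R)'(x)|}{(t-x_k(R(x)))^2}>0.$$

Replacing $u$ by $|u|$ does not increase $\|U\|$, so $\lambda_1$ is attained at some $u\ge0$. Then $U_k=-U\circ x_k$, $k=2,3$, have nonnegative boundary values with disjoint supports, so $\langle U_2,U_3\rangle\le0$. With $U_*=U_2+U_3$ we obtain

$$\|U\|^2\ge\|\tilde U+U_*\|^2+\|U_*\|^2=\tfrac12\|\tilde U\|^2+\tfrac12\|\tilde U+2U_*\|^2>\tfrac12\|\tilde U\|^2.\qquad\blacksquare$$

Inverting the finite Hilbert transform in (1) shows that each eigenfunction is $\sqrt{1-x^2}$ times a function analytic near $[-1,1]$. Each $\lambda_n$ depends continuously on $R$. Where $\lambda_n$ is simple, so does this analytic factor, suitably normalised.

### 2.2. Coordinates on the quadric

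We recall [B06, §§3.3–3.5] for $1<\lambda<3$. Define $V$ by

$$W=KV=(3\delta+6)^{-1/2}\big[V_1(1,\varepsilon,\varepsilon^2)+\mu^{-1}V_2(1,1,1)+V_3(1,\varepsilon^2,\varepsilon)\big].$$

Then $J=V_1V_3-V_2^2$. Put $p^\pm=(V_2\pm i\sqrt J)/V_1$. For $J\ne0$ we have $p^+\ne p^-$ and

$$W=\frac{2i\sqrt J}{p^+-p^-}\,K\Big(1,\frac{p^++p^-}2,p^+p^-\Big).\tag{6}$$

For $J=0$ we have $p^+=p^-=p$ and $W=V_1K(1,p,p^2)$.

Let $\chi_j(z)=r_j(1/\bar z)$, where in case B we take $r_2(z)=\bar z$. Then $p^\pm(S_jW)=\chi_jp^\mp(W)$. Also $p^\pm(\overline W)$ equals $1/\overline{p^\pm(W)}$ if $J>0$, and $1/\overline{p^\mp(W)}$ if $J\le0$.

Assume that the slots are disjoint. By (2), the boundary values from $\mathbb H$ satisfy

$$J>0:\qquad|p^\pm|=1\text{ on the gaps},\qquad p^-=r_jp^+\text{ on }E_j.\tag{7}$$

For $J\le0$ we get instead, on both banks,

$$J\le0:\qquad p^\pm(E_j)\subset C_j.\tag{8}$$

The functions $p^\pm$ are nonconstant. For $J\neq0$, if one were constant, then both would be, and $u=0$. For $J=0$ this follows from $C_0\cap C_1\cap C_2=\emptyset$. Computing $W-S_0W$ gives

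$$u\circ R^{-1}=\mathrm{const}\cdot(V_1-2\mu V_2+V_3)\quad\text{on the upper bank of }E_0.\tag{9}$$

Let $M$ be the curve $w^2=\prod(y-e)$, where $e$ runs over the six ends of the slots; we may assume that these are finite. It has genus two and is the double both of $P$ and of $\Sigma$. The vector $W$ is locally holomorphic on $M$, so $\Theta=J(dW)$ is a holomorphic quadratic differential on $M$. A direct computation gives

$$\Theta=\frac{4J\,dp^+dp^-}{(p^+-p^-)^2}\quad(J\ne0),\qquad\Theta=-V_1^2\,dp^2\quad(J=0).\tag{10}$$

It has four zeros. If $J\neq0$, these are the critical points of $p^+$ and of $p^-$. The hyperelliptic involution exchanges the two sets, so each function has two critical points on $M$. If $J=0$, the divisor of $\Theta$ is twice the sum of the critical divisor of $p$ and the zero divisor of $W$. Then $p$ has at most two critical points.

### 2.3. Real structures

A *real structure* on a compact bordered Riemann surface is a nonconstant multivalued meromorphic function $p$, with holonomy in $\operatorname{Aut}\mathbb D$ and with $|p|=1$ on the boundary. It is considered up to Möbius maps preserving $\mathbb T$. Its *branching number* counts critical points with multiplicity, those on the boundary with weight $\frac12$. Its *mirror image* is $1/\bar p$ on the conjugate surface.

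A *standard pair* on labelled pants consists of two simple loops that meet only at their base point and go around $\gamma_1$ and $\gamma_2$ in opposite senses. An example is $(c_1,c_2)$. In the fundamental group, such a pair is unique up to simultaneous conjugation and simultaneous inversion.

Let $1<\lambda<2$, and let $g_j$ be as in §1.2. Call a real structure *admissible* if its branching number is $1$ and a standard pair has holonomy $(g_1,g_2)$ for some choice of $p$. The involution $\chi_0$ conjugates each $g_j$ to $g_j^{-1}$, and only the identity commutes with both $g_j$. So an admissible structure on $\Sigma$ has exactly one normalised $p$.

**Lemma 2.** *In case A, a symmetric eigenfunction defines an admissible structure on $\Sigma$, and (4) holds for this structure and for its mirror image. Conversely, an admissible structure on $\Sigma$ defines an eigenfunction with eigenvalue $\lambda$ and $J\ge0$. If the structure is isomorphic to its mirror image, then $J=0$, and the zeros of $u\circ R^{-1}$ are the points of $E_0$ where $|p|=1$.*

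*Proof.* By (7), $p=p^+$ continues from $\mathbb H$ across $E_j$ as $r_jp^-(\bar y)$. It therefore defines a real structure with holonomy $r_0r_j$ along $c_j$. It has two critical points on the double of $\Sigma$, so its branching number is $1$. Substituting (6) and $p^-=r_0p$ into (9) gives (4). The mirror image, transported to $\Sigma$ by $y\mapsto\bar y$, is given by $p^-$. Using it only changes the sign of (4).

Conversely, let $p$ be admissible and normalised. Continue it across $E_0$ and put $q(y)=r_0p(\bar y)$ for $y\in\mathbb H$. Then $(p,q)$ satisfies (7), and $q$ is the normalised function of the mirror image.

Suppose $q\not\equiv p$. The divisor of $dp\,dq/(p-q)^2$ on $M$ consists of the four critical points of $p$ and $q$, minus twice the points where $p=q$. Its degree is four, so $p\ne q$ everywhere. Formula (6) with $J=1$ then gives a bounded solution of (2).

Suppose $q\equiv p$. The critical divisor of $p$ has degree two and is invariant under the hyperelliptic involution. At a branch point of $M$ we have $p(-\tau)=\chi_jp(\tau)$ in a local coordinate, so the critical multiplicity there is even. The divisor is therefore a fibre of $y$, and it lies over a real point by symmetry. Hence it is the divisor of a holomorphic differential $\omega$ that is real on the gaps. Put

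$$W=iK(1,p,p^2)\,\omega/dp .$$

This vector is holomorphic, nowhere zero, and real on the gaps. Replacing $p$ by $\chi_jp$ multiplies $K(1,p,p^2)/dp$ by the element of $SO(J)$ that induces $\chi_j$, which is $-S_j$. Since $\omega$ changes sign across the slots, (2) holds. By (9), $u$ vanishes exactly where $p^2-2\mu p+1=0$, that is, where $p\in C_0\cap\mathbb T$. Finally, $p(E_0)\subset C_0$. ∎

**Lemma 3.** *In case A let $J\le0$ and $p=p^+$. Then $p$ omits on $P$ the open disc inside $C_0$ and the sector $|\arg z|>2\pi/3$. Moreover, $\Theta$ has no zero over $E_0$.*

*Proof.* (Compare [B06, §4].) Take $a$ in the disc and $b$ in the sector, and put $f=(p-a)/(p-b)$. Each $C_j$ separates $a$ from $b$. So by (8), along $\partial P$ we have $df/f=(\kappa+i)\,d\arg f$ with $\kappa$ real and continuous.

The factor $\kappa+i$ has winding number zero. By the argument principle, as for a differential that is real on the boundary, the number of zeros of $df/f$ minus the number of poles is $-\chi(P)=1$. Boundary zeros count with weight $\frac12$.

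The zeros are critical points of $p$, whose total weight is at most $1$. So there are no poles, which proves the first claim, and the total weight is exactly $1$. In particular, $W$ has no zeros when $J=0$.

Near a critical point on $E_0$, the function $p$ would take values on both sides of $C_0$. So there is no such point, and the second claim follows from (10). ∎

## 3. Real structures on pants, and proof of Theorem 3

The *real locus* of a real structure is the graph $\{|p|=1\}$. It contains the boundary, and its vertices are critical points. The components of its complement are the *faces*.

Pull back to each face the hyperbolic metric of $\mathbb D$ or of its exterior. Near a point of the real locus, $p$ is a Möbius transform of a power map, so this metric is complete. A simple critical point in a face is a cone point of angle $4\pi$.

**Lemma 4.**

*(i) In a face without critical points, a loop that is not contractible in the face has holonomy that is neither trivial nor elliptic.*

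*(ii) A real structure without critical points on an annulus, with holonomy $g_j$, is some $Z_j(m)$.*

*(iii) The total multiplicity of the critical points on a boundary curve is even.*

*(iv) Let $F$ be a planar face mapped into $\mathbb D$. Suppose it is bounded by $b$ curves without critical points and contains just one critical point, which is simple. Orient the curves as $\partial F$ and join them to a base point so that their product is trivial. Let $A_i$ be the lift to $\mathbb R$ of the holonomy of the $i$-th curve that sends the initial value of $\arg p$ to its final value. Then each $A_i$ moves some point forward, and*

$$A_1\cdots A_b=\text{translation by }2\pi(3-b).\tag{11}$$

*Proof.* (i) By completeness, $p$ is an isometry from the universal cover of the face onto a disc.

(ii) The real locus consists of disjoint closed curves. None is contractible: by (i), the face on its outer side would be a disc, and the surface would be a sphere. So the faces form a chain of annuli. Each is the quotient of $\mathbb D$ or of its exterior by $\langle g_j\rangle$.

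(iii) Along the curve, $\arg p$ reverses direction exactly at the critical points of odd multiplicity, and the holonomy preserves the orientation of $\mathbb T$.

(iv) The function $\arg p$ increases along $\partial F$, which gives the first claim. Send a unit tangent vector of $F$ to the end point of the geodesic ray that it spans in $\mathbb D$. Away from the cone point, this identifies the unit tangent bundle with the flat circle bundle of the holonomy. Near $\partial F$ it identifies the outward normal field, up to homotopy, with the section $p$.

The product in (11) is translation by $2\pi$ times the obstruction to extending this section over $F$. By the Poincaré–Hopf theorem, the obstruction is $\chi(F)=2-b$, plus $1$ for the cone point. ∎

A lift $A_i$ without fixed points moves *every* point forward. This applies whenever its holonomy is trivial or elliptic.

The vectors $(1,0,0)$, $(0,1,-1)$, $(\delta,1,1)$ are $J$-orthogonal, and $J$ takes on them the values $1$, $2+\delta$, $-(\delta+2)(\delta-1)$. Rescale them to $e_0,e_+,e_-$ with $J=1,1,-1$. Then $S_0$ is the reflection in $e_0$, and exchanging $W_2$ with $W_3$ is the reflection in $e_+$.

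**Proof of Theorem 3.** If $E_0$ and $E_2$ overlap, then $W=S_0S_2\overline W$ at a point of the overlap. Thus $W=ive_0+ise_++te_-$ with $v,s,t$ real, and $J=-v^2-s^2-t^2\le0$.

Suppose now that the slots are disjoint and $J>0$. As in Lemma 2, we obtain a real structure on $\Sigma$ with branching number $1$. Since now $r_2(z)=\bar z$, its holonomies around $\gamma_0$ and $\gamma_2$ are elliptic, of orders $3$ and $2$.

By (iii), one of these two curves has no critical point. By (i), the adjacent face $F$ contains a critical point, which is then the only one. By (i) again, both curves bound $F$.

Exactly one further boundary curve of $F$ equals $\gamma_1$ or separates $F$ from it. All the others are contractible in $\Sigma$. So $b\ge3$, and all the $A_i$ but at most one move every point forward. Permute the product cyclically so that the exceptional factor acts first. The product then moves some point forward, contradicting (11). ∎

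## 4. Classification of admissible structures

From now on we are in case A.

**Lemma 5.** *Every picture of §1.2 is well defined and carries an admissible structure.*

*Proof.* Consider $Y_1$; the picture $Y_2$ is analogous. The map $g_1^{-1}g_2(z)=\varepsilon z$ has no fixed point on $\mathbb T$. Comparing at an end of $I_1$, we see that $g_2h$ lies beyond $g_1h$ in $I_2'$ for all $h\in I_1$. So $\sigma$ embeds in the boundary of $Z_2(m_2)$.

The ends of $\sigma$ become two simple critical points on $\gamma_0$, or one double critical point if $h'=g_1h$. The loops around the two annuli in the direction of $\sigma$ give a standard pair with holonomy $(g_1,g_2)$.

Now consider $X$. Put $\varphi=\arg h$ and $v_j=r_jh$. We show that the reflected wedges have disjoint closures in $\overline{\mathbb D}$.

The ray $\rho_1$ does not cross $C_1$ or $C_0$, because all three lie on geodesics orthogonal to the axis of $g_1$. Hence $Q_1\subset\{-\pi/3\le\arg z\le\varphi\}$. Arguing in the same way for $Q_2$, we get

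$$r_1Q_1\subset\{-\tfrac{2\pi}3-\varphi\le\arg z\le-\tfrac\pi3\},\qquad r_2Q_2\subset\{\tfrac\pi3\le\arg z\le\tfrac{2\pi}3-\varphi\}.$$

These two sets are disjoint. By symmetry it remains to compare $r_0Q_0$ with $r_1Q_1$.

If $h$ lies outside $C_0$, then so does $Q_0$. Then $r_0Q_0$ lies inside $C_0$ and misses $r_1Q_1$.

For every $h\in\mathcal S$, the arcs at infinity of the two wedges are disjoint. Indeed, if $\zeta\in I_1$ is the end of $\rho_1$, then $r_0\zeta=g_1(r_1\zeta)$ lies counterclockwise from $r_1\zeta$ in $I_1$.

Move $h$ in the connected set $\mathcal S$. At a first contact the sides cannot cross transversally, so the vertex of one wedge lies on a side of the other. Each possibility is excluded:

- The sides $r_1\rho_1$ and $r_0\rho_1=g_1r_1\rho_1$ lie on different perpendiculars to the axis of $g_1$, so they are disjoint. In particular $v_0\neq v_1$.
- On $r_0\rho_2\setminus\{v_0\}$ we have $d_2>d_2(h)$. But $d_2(v_1)\le d_2(h)$ by (3), since $-\cos\varphi\le-\frac12\le\cos(\varphi-\pi/3)$.
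- If $v_0\in r_1\rho_0$, then $|r_0h|\ge|h|$. So $h$ is not inside $C_0$, and $v_0$ is inside or on $C_0$. This gives $|\arg v_0|<\pi/3$, which is impossible on $r_1\rho_0$.

So $X$ is well defined. Its three vertices are glued into one point of angle $6\pi-2\pi=4\pi$. The sides next to the arc in $I_j$ are paired by $g_j$. Hence the structure is admissible. ∎

**Proposition 6.** *Every admissible structure is isomorphic to a picture or to the mirror image of a picture.*

*Proof.* The holonomy around $\gamma_0$ is elliptic. By Lemma 4(i) and (iii), there are two possibilities. Either all critical points lie on $\gamma_0$, or the only critical point lies in the face adjacent to $\gamma_0$.

**Case 1: the critical points lie on $\gamma_0$.** There are two simple ones or one double one. In both cases exactly two interior half-edges of the real locus issue from them. These join into one arc or loop $\sigma$.

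Cutting along $\sigma$ gives two real structures without critical points. If one piece were a disc, the other would have a boundary curve homotopic to $\gamma_0$, contrary to Lemma 4(i). So the pieces are annuli, and by Lemma 4(ii) they are $Z_1(m_1)$ and $Z_2(m_2)$.

The loops around them in the direction of $\sigma$ give a standard pair. So $p(\sigma)$ lies in an arc on which $g_1$ and $g_2$ move in the same direction. The only such arcs are $I_1=I_1\cap I_2'$ and $I_2=I_1'\cap I_2$. The two annuli start on opposite sides of $\mathbb T$, and $\sigma$ covers at most one period of each. This is $Y_1$ or $Y_2$, up to mirror image.

**Case 2: the critical point $O$ lies in the face $F$ adjacent to $\gamma_0$.**

*Step 1: the ends of $F$.* By Lemma 4(i), no other real curve is parallel to $\gamma_0$. So $\partial F$ consists of $\gamma_0$, one curve parallel or equal to each of $\gamma_1,\gamma_2$, and $k\ge0$ contractible curves. The pieces cut off towards $\gamma_1,\gamma_2$ are annuli $Z_j(m_j)$ with $m_j\ge0$.

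We may assume $p(F)\subset\mathbb D$. Let $A_0,A_1,A_2$ be the lifts in Lemma 4(iv) for the first three curves. The other lifts are translations by positive multiples of $2\pi$. The product of all the lifts is translation by $-2\pi k$.

As in the proof of Theorem 3, both $A_1$ and $A_2$ must have fixed points. They are therefore the lifts with fixed points of $(g_1,g_2^{-1})$, or those of $(g_1^{-1},g_2)$.

The map $g_2^{-1}g_1$ is a rotation. The map $g_1$ moves $-1$ clockwise within $I_1'$ to $r_0(e^{i\pi/3})\in I_2$. Then $g_2^{-1}$ moves this point within $I_2$ to $e^{i\pi/3}$. So the product of the two lifts is conjugate to translation by $-2\pi/3$ in the first case, and by $2\pi/3$ in the second.

Since $A_0$ moves points forward, (11) forces the first case and $k=0$. It also shows that $A_0$ is conjugate to translation by $2\pi/3$. Since $\arg p$ increases along $\partial F$, curves 1 and 2 develop onto $I_1$ and $I_2$.

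Thus $F$ has exactly three ends. For large $t$ they are isometric to

$$\{d_0>t\}/\langle z\mapsto\varepsilon z\rangle,\qquad\{d_1>t\}/\langle g_1\rangle,\qquad\{d_2>t\}/\langle g_2\rangle .$$

*Step 2: three shortest rays.* For $k=0,1,2$ take a shortest path from $O$ to the boundary $\{d_k=t\}$ of end $k$. Write its length as $t-t_k$, and prolong it to a geodesic ray going out of that end. The three rays are simple and meet only at $O$. Otherwise, exchanging initial segments would produce a shortest path with a corner at a smooth point.

By minimality, the inward normals from $\{d_k=t\}$ avoid $O$ for times less than $t-t_k$. We have $t_0>0$. Indeed, otherwise the normals would shrink the boundary of end 0 to a point, whereas that curve is not contractible.

Following the normals, the inverse of $p$ at end $k$ extends to a local isometry

$$\Phi_k:\ \Omega_k=\{z\in\mathbb D:d_k(z)>t_k\}\longrightarrow F\setminus\{O\}.$$

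Cut $F$ along the rays. We get a simply connected polygon $\Pi$ with three arcs at infinity and three finite vertices. Passing to the mirror image if necessary, assume that the arcs occur in the positive cyclic order $1,2,0$. By Step 1, choose $p$ on $\Pi$ so that the side pairings at ends 1 and 2 are $g_1$ and $g_2^{-1}$. The holonomy around $O$ is trivial, so the third pairing is $z\mapsto\varepsilon z$.

Let $v_0$ be the image of the vertex between rays 1 and 2. For $j=1,2$ let $v_j$ be the image of the vertex between rays 0 and $j$. Put $h=r_0v_0$. Then

$$v_j=g_j^{-1}v_0=r_jh,\qquad t_k=d_k(h),\qquad h\ne0.$$

The sides of $\Pi$ develop onto the reflections of the gradient rays $\rho_k$ from $h$.

Let $\alpha_1,\alpha_2,\alpha_0\in[0,2\pi)$ be the counterclockwise angles from $\rho_1$ to $\rho_0$, from $\rho_0$ to $\rho_2$, and from $\rho_2$ to $\rho_1$. The angles $\vartheta_j$ of $\Pi$ satisfy

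$$\vartheta_j>0,\qquad\vartheta_j\equiv-\alpha_j\pmod{2\pi},\qquad\vartheta_0+\vartheta_1+\vartheta_2=4\pi.\tag{12}$$

*Step 3: $h$ lies in $\mathcal S$.* Each intersection $\Omega_i\cap\Omega_l$ is connected. For $\Omega_1\cap\Omega_2$ this holds because it is an intersection of two round discs of the sphere. For $\Omega_0\cap\Omega_j$, formula (3) shows that its slice by each circle $|z|=r>|h|$ is the whole circle or an arc centred on $\arg z=\mp\pi/3$. In particular, $\Omega_0\cap\Omega_j$ contains the outer part of that radius.

If the angle of $\Pi$ between rays $i$ and $l$ is less than $\pi$, then $\Phi_i$ and $\Phi_l$ agree near the start of its bisector. They then agree on all of $\Omega_i\cap\Omega_l$. For $\{i,l\}=\{0,j\}$ this is impossible, since the image of the radius would go out of two different ends. Hence $\vartheta_1,\vartheta_2\ge\pi$.

Suppose that $\varphi=\arg h\in(\pi/3,\pi]$. By (3), $\alpha_2\in(\pi,2\pi)$. Then (12) and $\vartheta_2\ge\pi$ give $\vartheta_2>2\pi$, and so $\vartheta_0<\pi$. Therefore $\Phi_1=\Phi_2$ on $\Omega_1\cap\Omega_2$.

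Since $-\cos\varphi>-\frac12\ge\cos(\varphi+\pi/3)$, formula (3) gives $v_2\in\Omega_1$. Approaching $v_2$ along the side $r_2\rho_2$, we obtain $\Phi_1(v_2)=\lim\Phi_2=O$. This is a contradiction. The range $\varphi\in(-\pi,-\pi/3)$ is excluded in the same way.

*Step 4: conclusion.* For $h\in\mathcal S$ we have $\alpha_0+\alpha_1+\alpha_2=2\pi$. So (12) forces $\vartheta_j=2\pi-\alpha_j$.

Attach the three wedges $r_jQ_j$ to $\Pi$. The result is a smooth, complete, simply connected hyperbolic surface, which $p$ maps isometrically onto $\mathbb D$. Thus $\Pi$ is the disc with the three wedges removed, and the structure is $X(\lambda,h\,|\,m_1,m_2)$. ∎

## 5. Proof of Theorem 1

Parametrise the closed curve of $M$ over $E_0$ by $y=\cos\tau$. On it,

$$W=iv\,e_0+s\,e_++t\,e_-,$$

where $s,t$ are real and even in $\tau$, and $v=\pm\pi\,u\circ R^{-1}$ is real and odd. With $\xi=t+iv$ we have

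$$|\xi|^2=s^2-J,\qquad\Theta=(\dot s^2-|\dot\xi|^2)\,d\tau^2.\tag{13}$$

### 5.1. Simplicity

For every eigenfunction, $\Theta\ne0$ at $\tau=0$. For $J\le0$ this is Lemma 3. For $J>0$ it follows from Proposition 6, because the point $y=1$ lies on $\gamma_1$ or $\gamma_2$, where no picture has a critical point.

Since $\dot s(0)=\dot t(0)=0$, we get $\dot v(0)\ne0$. A linear functional that vanishes on no nonzero vector of an eigenspace forces that space to have dimension one. With Lemma 1 this proves (a).

### 5.2. A turning number

We claim that $\Theta$ has no zero anywhere over $E_0$. Only the case $J>0$, with a zero over some $y_0\in(-1,1)$, remains to be excluded.

By (7), both $p^+$ and $p^-$ would be critical there, so $dW=0$ on both banks at $y_0$. Then

$$W^\sharp=\frac{w}{y-y_0}\frac{dW}{dy}$$

is bounded and holomorphic, with jumps $-S_j$. Let $\times$ be the cross product associated with $J$. Since $\det S_j=-1$, the vector $W\times W^\sharp$ solves (2). It is not identically zero and is orthogonal to $W$, because $W^\sharp\perp W$ and $J\ne0$. This contradicts simplicity.

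By (13) and the value at $\tau=0$, it follows that

$$|\dot\xi|>|\dot s|\quad\text{for all }\tau.\tag{14}$$

So $\xi$ is an immersed closed curve. Let $N_n(R)$ be the absolute value of its turning number for $u=u_n$.

**Lemma 7.** $N_n(R)=n$.

*Proof.* The function $\Psi=\sum W_k$ is holomorphic off $E_0$. Up to an additive constant it is the Cauchy integral of $u\circ R^{-1}$. On the slot, $\Psi=at+iv$ with $a>0$, so $N_n$ is also the absolute turning number of $\Psi$.

By §2.1, simplicity and (14), $N_n$ is locally constant in $R$. Case A is connected, so $N_n$ is constant.

Consider $R_\eta(x)=x+1/x+\eta/(x-4)$ on $[2,3]$, with both intervals rescaled affinely. For small $\eta>0$ it belongs to case A. As $\eta\to0$, its kernel (5) converges analytically to that of $R_0=x+1/x$. So it suffices to treat $R_0$, whose solution we recall from [B98].

The proof of Lemma 1 gives $1<\lambda<2$, so we can write $\delta=2\cosh2d$ with $d>0$. Now $W=(W_1,W_2)$. Put $\psi_\pm=e^{\pm d}W_1-e^{\mp d}W_2$. The jump conditions become

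$$\psi_+=-\overline{\psi_-}\ \text{ on the slot between the critical values},\qquad\psi_+=-e^{2d}\,\overline{\psi_-}\ \text{ on }E_0.$$

Hence $\psi_+\psi_-$ is a nonzero constant, and $|\psi_\pm|$ is constant on each slot.

Let $\zeta$ map the complement of the two slots onto $1<|\zeta|<\varrho$, with $E_0$ going to $|\zeta|=1$. The solutions are $\psi_\pm=\mathrm{const}_\pm\,\zeta^{\mp k}$ with $e^d=\varrho^k$, one for each $k\ge1$. Since $\lambda=1+1/\cosh2d$, the eigenvalues are simple and the $n$-th has $k=n$.

Finally, $\Psi$ is proportional to $\psi_+-\psi_-$. Along $E_0$ it traces a nondegenerate ellipse $n$ times. ∎

### 5.3. Proof of (c)

Let $J\le0$. If $\xi=0$ at some point, then $J=0$ and $|\xi|\equiv|s|$ by (13), which contradicts (14) at that point. So $\xi\neq0$, and

$$\Big|\frac{d|\xi|}{d\tau}\Big|=\frac{|s\dot s|}{|\xi|}\le|\dot s|<|\dot\xi|.$$

Thus $\arg\xi$ is strictly monotone, and the winding number of $\xi$ equals its turning number $\pm n$. So $v$ has $2n$ zeros on the closed curve, and $u_n$ has $n+1$ zeros on $[-1,1]$.

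The rest is the argument of [B06, §2.5]. The zeros of $u_n\circ R^{-1}$ are the points where $p(y+i0)=p(y-i0)$. By Lemma 3, $p$ moves monotonically along $C_0$. If it makes $m$ turns, the angular difference between the two banks increases from $0$ to $2\pi m$. So there are $m+1$ zeros, and $m=n$.

### 5.4. Proof of (b)

By Lemma 2, Lemma 5 and Proposition 6, only the assertion about the index remains.

Every picture determines an equation, through its moduli, and an eigenvalue $\lambda=\lambda_n$ of that equation. Fix $m_1,m_2$ and the type of picture, treating $h'=g_jh$ and $h'\ne g_jh$ as separate types. The real parameters then range over a connected set.

Pictures with nearby parameters are quasiconformally equivalent with dilatation near $1$, so the moduli vary continuously. By (a), $n$ is constant on the family. We compute it at a member that is isomorphic to its mirror image.

For $Y_j$, choose $\sigma$ invariant under $r_0$. This is possible for both types, because $r_0$ reverses $I_j$ and $g_jh=r_0h$ when $h\in C_j$. The reflection $r_0$ acts on both annuli and gives the required symmetry.

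For $X$, take the part of $\mathbb D$ with $|\arg z|\le\pi/3$ that lies outside $C_0$, and double it across its three geodesic sides. The double has two funnels, with holonomies $g_1,g_2$, and a cone point of angle $4\pi/3$. Slit it from the cone point along a short segment of the side $C_1$. Slit the cone $\mathbb D/\langle z\mapsto\varepsilon z\rangle$ from its apex along a segment of the same length. Glue the two slits crosswise and attach the annuli $Z_j(m_j)$.

The apexes merge into a smooth point, and the other ends of the slits merge into a point of angle $4\pi$. The structure is admissible and mirror symmetric. By Proposition 6 it is a picture $X$, with the same $m_1,m_2$.

For these members, Lemma 2 and (c) show that $n+1$ is the number of points of the real locus on $E_0$. The symmetry acts on $\Sigma$ as $y\mapsto\bar y$ and preserves each real curve.

A closed real curve parallel or equal to $\gamma_j$, $j=1,2$, has exactly two fixed points. It meets both $E_0$ and $E_j$, so it meets $E_0$ once. The arc $\sigma$ is reversed and separates $\gamma_1$ from $\gamma_2$, so it also meets $E_0$ once. The curve $\gamma_0$ misses $E_0$. Therefore

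$$n+1=(m_1+1)+(m_2+1)\ \text{ for }X,\qquad n+1=m_1+m_2+1\ \text{ for }Y_j .$$

In both cases $n$ is the index. ∎

## 6. Proof of Theorem 2

Let $u_n$ be antisymmetric, and put $p=p^+$ and $f=(p-1)/(p+1)$. By Lemma 3, $\log|f|$ is harmonic on $P$. Implied constants below depend only on $R$.

**The size of $f$.** Since $r_0$ exchanges $1$ and $-1$, the function $\log|f|$ equals a constant $-a$ on $E_0$. By Lemma 3 this is its minimum on $P$. By Theorem 1(c), its flux away from $E_0$ is $2\pi n$.

On $E_1\cup E_2$, relation (8) gives $\big|\log|f|\big|\le\log\sqrt3$. By the maximum principle, $\log|f|+a-aG/L$ is bounded by $\log\sqrt3$ in absolute value on $P$. Its flux across a fixed curve around $E_0$ is then $O(1)$, so $a=nL+O(1)$. Hence

$$\log|f|=-n(L-G)+O(1).\tag{15}$$

In particular, $p=1+O(e^{-cn})$ on each compact subset of the interior of $P$, for some $c>0$.

**Green's formula.** The flux of $\log|f|$ out of $P$ through $E_1$ is $2\pi k$ for an integer $k$. Let $H$ be harmonic in $P$, equal to a constant $H_j$ on each $E_j$, with outward fluxes $0,1,-1$ through $E_0,E_1,E_2$. Then $H_1-H_2=\int_P|\nabla H|^2>0$. Green's formula for $H$ and $\log|f|-nG$ gives

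$$2\pi(k-n\theta)(H_1-H_2)=\oint_{E_1}\log|f|\,{*dH}+\oint_{E_2}\log|f|\,{*dH}.\tag{16}$$

**Moving the contours.** On $C_1$ we have $|z-1|=|z-\bar\varepsilon|$. So on $E_1$,

$$\log|f|=\operatorname{Re}\Lambda(p),\qquad\Lambda(z)=\log\frac{z-\bar\varepsilon}{z+1}.$$

The function $\Lambda$ is holomorphic off the segment $[-1,\bar\varepsilon]$. Apart from its end $\bar\varepsilon$, this segment lies in the sector omitted by $p$. The value $\bar\varepsilon$ is omitted in the interior of $P$ by the open mapping theorem, and on $E_1$ because $\bar\varepsilon\notin C_1$. So $\Lambda(p)$ is holomorphic in the interior of $P$ and up to $E_1$.

On $\partial P$, the real form ${*dH}$ coincides with the holomorphic form ${*dH}-i\,dH$. By Cauchy's theorem we may move the contour from $E_1$ to a fixed interior curve around it. There (15) applies, and we get

$$\oint_{E_1}\log|f|\,{*dH}=\operatorname{Re}\Lambda(1)+O(e^{-cn})=\log\tfrac{\sqrt3}2+O(e^{-cn}).$$

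The same argument with $\varepsilon$ in place of $\bar\varepsilon$ shows that the integral over $E_2$ is $-\log\frac{\sqrt3}2+O(e^{-cn})$. The main terms cancel in (16), so $|k-n\theta|=O(e^{-cn})$.

**Consequences.** Since $0<\theta<1$, the distance from $n\theta$ to $\mathbb Z$ does not tend to zero. So infinitely many $u_n$ are symmetric.

If $\theta$ is irrational and not Liouville, this distance is bounded below by a constant times a negative power of $n$. So only finitely many $u_n$ are antisymmetric.

Finally, $\theta$ is a ratio of periods of an abelian differential on $M$, and is real analytic in the moduli. It is not constant, since it tends to $0$ when $E_1$ shrinks to a point. The preimage under $\theta$ of the null set of rational and Liouville numbers is therefore null. ∎

**Remark.** Some condition on $\theta$ is necessary. Let $R$ be odd, so that $\theta=\frac12$. There are infinitely many odd eigenfunctions. For each of them $\Phi$ is even and $u(0)=0$. Thus $W(0)$ is real and is fixed by the reflections in $e_0$ and $e_+$. It is a multiple of $e_-$, so $J\le0$.
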